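\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\pr}{\mathsf p}
\newcommand{\sV}{\mathsf V}
\newcommand{\sA}{\mathsf A}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
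\newcommand{\norm}[1]{\lVert #1\rVert}
\allowdisplaybreaks[2]
\title[Stability of Vlasov--Maxwell pinches]{Nonlinear and three-dimensional stability of Vlasov--Maxwell pinch equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two stability theorems for plasma columns confined by their own current. The first concerns the nonlinear Vlasov--Maxwell equations and perturbations independent of the axial coordinate. A pinch with log-concave distributions and decreasing partial pressures is a global minimizer of its energy--Casimir functional and is orbitally stable. This applies to the Bennett pinch, relativistic or not, and settles the radial stability of the variable-drift pinch of Holmer and Zhang. The second theorem assumes no symmetry of the perturbation. On a periodic cylinder, a strong axial field stabilizes a smooth neutral pinch of two counter-streaming species that obeys an explicit two-stream bound. The entire spectrum of the linearized relativistic equations then lies on the imaginary axis. Such pinches exist for all masses, charges, radii and periods.
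\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Can a magnetic field hold a plasma column against every small disturbance? For the Vlasov--Maxwell equations, the known stability proofs require the disturbance to share a symmetry with the column, because a symmetry gives each particle a conserved momentum. Holmer and Zhang \cite{HZ2} used this momentum to show that the Bennett pinch \cite{Bennett} has imaginary spectrum among perturbations independent of the axial coordinate $z$. For their variable-drift pinch \cite{HZ1} they reduced the question to the sign of a radial operator, which they left open. Two larger questions stand behind their work. One is whether a pinch stays near equilibrium under the nonlinear flow. The other is whether any pinch is stable once the symmetry is given up. We answer both affirmatively.

Theorem~\ref{thm:nonlinear} gives nonlinear stability, up to translation, against $z$-independent perturbations. The distributions may be any log-concave functions of energy and axial momentum that decrease in energy, confine the particles, and give decreasing partial pressures. There is no smallness condition on the equilibrium. A uniform axial field is allowed, and so is a radial electric field in a relativistic plasma of two species. The reason for stability is a sharp global inequality, Theorem~\ref{thm:minimum}, which compares the plasma on each flux surface with an isothermal, rigidly drifting one.

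Theorem~\ref{thm:3D} gives spectral stability against all perturbations on $\R^2\times\T$, when the axial field is strong. To our knowledge it is the first proof that an electrically neutral, magnetically confined Vlasov--Maxwell equilibrium is stable with no symmetry imposed on the perturbation. The difficulty is that no axial field is strong enough to remove the resonant surfaces, where the phase of a helical wave is constant along the field lines. We use the magnetic shear to bound the particle response there, uniformly as the growth rate tends to zero. This theorem is linear, and it requires the axial velocities of the two species to have opposite signs. We do not treat warmer columns, or the nonlinear problem without symmetry.

Lin and Strauss found sharp linear criteria in symmetry classes \cite{LS07,LS08}. Nguyen and Strauss \cite{NS} and Zhang \cite{Zhang} extended them to domains with conducting walls. Nonlinear stability in symmetry classes was proved by Guo \cite{Guo97,Guo99} and, for periodic equilibria in one space dimension, by Lin and Strauss \cite{LSN}. These works use the energy--Casimir method described by Holm, Marsden, Ratiu and Weinstein \cite{HMRW}. Without a symmetry the method applies to a rigidly rotating plasma of one sign of charge, as in Davidson and Krall \cite{DK}. It does not apply when two species must drift against each other to carry the confining current.

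For the Bennett profile our inequality is that of Onofri \cite{Onofri}, whose linearization is the spherical Poincar\'e inequality used in \cite{HZ2}. Kiessling and Lebowitz studied the conformal structure of the Bennett equations \cite{KL}, and Kiessling proved by an isoperimetric argument that stationary two-species beams are radial \cite{Kiessling}. Our use of the enclosed particle number as a coordinate comes from the displacement convexity of McCann \cite{McCann}. Calvez and Carrillo applied that idea to the radial logarithmic interaction \cite{CC}. The passage from a minimum to orbital stability, with a degeneracy removed by equimeasurability, follows the pattern of Lemou, M\'ehats and Rapha\"el in stellar dynamics \cite{LMR09,LMR}.

In magnetohydrodynamics the suppression of kinks by an axial field on a cylinder of finite length goes back to Shafranov \cite{Shafranov} and to Kruskal and Tuck \cite{KT}. Ross and Mahajan \cite{RM} and Antonsen \cite{Antonsen} found that shear stabilizes drift waves in reduced slab models. Our orbit coordinates are an exact form of the guiding-center reduction, which Kruskal constructed as an asymptotic series \cite{Kruskal}. We treat long waves by measuring energy in the frame of one beam, a device familiar from Sturrock's discussion of negative-energy waves \cite{Sturrock}.

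Section~\ref{sec:energy} proves the global inequality and nonlinear stability. Section~\ref{sec:z} applies them to three families of $z$-pinches and determines the sign left open in \cite{HZ2}. Section~\ref{sec:screw} adds a strong axial field and treats all perturbations. Appendix~\ref{app} contains two auxiliary proofs.

\section{The energy of a pinch}\label{sec:energy}

Parallel currents attract, so the energy of a pinch is not convex. We shall bound it one flux surface at a time. In this section and the next, all functions are independent of $z$ and $x\in\R^2$.

\subsection{Equilibria and their pressure}
For finitely many species with masses $m_s>0$ and charges $q_s\neq0$, let $h_s(p)=(m_s^2+|p|^2)^{1/2}$ in the relativistic model and $h_s(p)=|p|^2/2m_s$ in the nonrelativistic one. With $p\in\R^3$ and $v=\nabla h_s(p)$, the equations are
\begin{equation}\label{eq:VM}
\begin{gathered}
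 \partial_tf_s+v\cdot\nabla_xf_s+q_s(E+v\times B)\cdot\nabla_pf_s=0,\\
 E_t=\curl B-j,\quad B_t=-\curl E,\quad \diver E=\rho,\quad\diver B=0 .
\end{gathered}
\end{equation}
Here $\rho$ and $j$ are the sums of $\rho_s=q_s\int f_s\,dp$ and $j_s=q_s\int vf_s\,dp$. A \emph{pinch} is a stationary solution $U^0=(F,E^0,B^0)$ of the form
\[
 E^0=-\nabla\phi^0,\qquad B^0=\curl(A^0e_z)+be_z,\qquad
 F_s=\mu_s(h_s+q_s\phi^0,\ p_z+q_sA^0),
\]
with radial $C^2$ potentials. The constant $b$ is arbitrary. Write $n_s^0$ and $j_s^0$ for the number density and the axial current density of species $s$. Put $j^0=\sum_sj^0_s$, $N_s=\int n_s^0\,dx$ and $I=\int j^0\,dx$. Define
\begin{equation}\label{eq:Psi}
 G_s(e,P)=\int_e^\infty\mu_s(e',P)\,de',\qquad
 \Psi_s(c,\alpha)=\int G_s(h_s(p)-c,\ p_z+q_s\alpha)\,dp .
\end{equation}
The transverse pressure of species $s$ is $\pr_s(r)=\Psi_s(-q_s\phi^0,A^0)$. At the same argument, $\partial_c\Psi_s=n_s^0$ and $\partial_\alpha\Psi_s=j_s^0$.

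\begin{assumption}[Log-concave pinch]\label{ass:pinch}\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Each $\mu_s\ge0$ is continuous and log-concave on $\R^2$. For fixed $P$ it is strictly decreasing in $e$ where it is positive, and it tends to infinity as $e\to-\infty$.
\item We have $0<N_s<\infty$, $\sum_sq_sN_s=0$ and $0<I<\infty$. Moreover $\mu_s\le Ce^{-\beta_s(e-\bar u_sP)}$ for constants with $\beta_s>0$ and $\beta_sq_s\bar u_sI>4\pi$, where $|\bar u_s|<1$ in the relativistic model.
\item We have $\pr_s'(r)<0$ whenever $r>0$ and $\pr_s(r)>0$.
\item Either $\phi^0=0$, or the model is relativistic and there are just two species, of opposite charge.
\end{enumerate}
\end{assumption}

By (b), $A^0\sim-(I/2\pi)\log r$ and $\phi^0=o(\log r)$. The densities are therefore $O(r^{-2-\delta})$ for some $\delta>0$. Hence the enclosed current $I^0(r)=-2\pi rA^{0\prime}$ and charge $Q^0(r)=-2\pi r\phi^{0\prime}$ converge at a power rate, and we may take $\phi^0(\infty)=0$. After decreasing $\delta$, we have for all real $a$ and $c$
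\begin{equation}\label{eq:decay}
 (\mu_s+G_s)\big(h_s+q_s\phi^0-c,\ p_z+q_s(A^0+a)\big)
 \le C\langle x\rangle^{-2-\delta}e^{-\delta h_s+C|a|+\beta_sc}.
\end{equation}

The function $\Psi_s$ is the integral over $y>0$ and $p\in\R^3$ of
\begin{equation}\label{eq:integrand}
 \mu_s(h_s(p)+y-c,\ p_z+q_s\alpha),
\end{equation}
which is log-concave in $(y,p,c,\alpha)$. By Pr\'ekopa's theorem \cite{Prekopa}, marginals of log-concave functions are log-concave. Thus $\Psi_s$ is log-concave.

By (c), species $s$ occupies a disk of radius $R_s\le\infty$. For $0\le M\le N_s$ let $r_s(M)\le R_s$ be the radius that encloses $M$ of its particles, and put
\[
 V_s=\pi r_s^2,\qquad J_s=\int_{r<r_s}j_s^0\,dx,\qquad
 \Theta_s=\int_{r<r_s}\pr_s\,dx,\qquad \lambda_s=4\pi(\Theta_s-V_s\pr_s).
\]
These are functions of $M$, with $V_s\pr_s=0$ at $M=N_s$. Their derivatives include $J_s'=j_s^0/n_s^0$ and the temperature $T_s=\Theta_s'=\pr_s/n_s^0$. Since $d\pr_s=j_s^0\,dA^0-q_sn_s^0\,d\phi^0$,
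\begin{equation}\label{eq:balance}
 d\lambda_s=-4\pi V_s\,d\pr_s=I^0\,dJ_s-q_sQ^0\,dM .
\end{equation}
So $\lambda_s>0$ for $M>0$, and at each radius $\sum_s\lambda_s=\frac12((I^0)^2-(Q^0)^2)$. In particular $I^0>|Q^0|$ for $r>0$. At infinity we obtain Bennett's relation $\sum_s\Theta_s(N_s)=I^2/8\pi$.

The next lemma allows the species to be enclosed by different radii.

\begin{lemma}[Force balance]\label{lem:balance}
Let $0\le M_s\le N_s$ and $J=\sum_sJ_s(M_s)$. Put $Q=\sum_sq_sM_s$ if $\phi^0\ne0$, and $Q=0$ if $\phi^0=0$. Then
\[
 \Delta:=\sum_s\lambda_s(M_s)-\tfrac12(J^2-Q^2)\ge0 .
\]
Equality requires the $M_s$ to be the equilibrium particle numbers of one common disk.
\end{lemma}
\begin{proof}
Let $\mathfrak m_{ss'}$ be the measure on $\R^2\times\R^2$ with density $j_s^0(r)j_{s'}^0(r')-q_sq_{s'}n_s^0(r)n_{s'}^0(r')$. Omit the second term if $\phi^0=0$. Write $r_s=r_s(M_s)$. By \eqref{eq:balance} and symmetry,
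\[
 \lambda_s=\sum_{s'}\mathfrak m_{ss'}\{r'<r<r_s\},\qquad
 \tfrac12(J^2-Q^2)=\sum_{s,s'}\mathfrak m_{ss'}\{r'<r<r_s,\ r'<r_{s'}\}.
\]
Hence $\Delta=\sum_{s\ne s'}\mathfrak m_{ss'}\{r_{s'}\le r'<r<r_s\}$. For $s\neq s'$ the density is positive on $0<r<R_s$, $0<r'<R_{s'}$. If $\phi^0=0$, this is because $j_s^0>0$ by (c) and \eqref{eq:balance}. Otherwise it is because $q_sq_{s'}<0$ and $|j_s^0|<|q_s|n_s^0$. Thus $\Delta\ge0$. If $\Delta=0$, then $r_{s'}<r_s$ forces $r_{s'}=R_{s'}$, and the disk of radius $\max_sr_s$ serves.
\end{proof}

\subsection{The conserved functional}
For $f\ge0$ define
\[
 \cC_s(f,P)=\sup_e\,[-ef-G_s(e,P)],\qquad \Gamma_s(f,e,P)=\cC_s(f,P)+ef+G_s(e,P).
\]
By (a), $\cC_s$ is finite, lower semicontinuous and strictly convex in $f$. We have $\Gamma_s\ge0$, with equality exactly when $f=\mu_s(e,P)$. For a Maxwellian profile $\Gamma_s$ is a multiple of the relative entropy density.

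A \emph{state} $U=(f,E,B)$ consists of integrable $f_s\ge0$ and fields with $E,\,B-B^0\in L^2$, together with a flux function $A$ such that $B=\curl(Ae_z)+B_ze_z$. We write $a=A-A^0$ and $P_s=p_z+q_sA$, and require
\[
 \cD(U)=\sum_s\iint\Gamma_s(f_s,\ h_s+q_s\phi^0,\ P_s)\,dx\,dp<\infty .
\]
The energy--Casimir functional is
\begin{equation}\label{eq:H}
\begin{aligned}
 \cH(U)&=\tfrac12\norm{E-E^0}^2+\tfrac12\norm{B-B^0}^2+\cD(U)-\mathcal R(a),\\
 \mathcal R(a)&=\sum_s\int\big[\Psi_s(-q_s\phi^0,A^0+a)-\pr_s-j_s^0a\big]\,dx .
\end{aligned}
\end{equation}
Unmarked norms are in $L^2$. The next lemma, proved in Appendix~\ref{app}, shows that $\mathcal R(a)$ is finite and renormalizes the infinite magnetic energy.

\begin{lemma}[Flux functions]\label{lem:flux}
Let $\nabla a\in L^2(\R^2)$ and $A=A^0+a$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item For $\kappa,\delta>0$ the integral $\int\langle x\rangle^{-2-\delta}e^{\kappa|a|}\,dx$ is bounded in terms of $\kappa$, $\delta$, $\norm{\nabla a}$ and the mean of $a$ on the unit disk. In particular $e^{\kappa A}\in L^1$ for large $\kappa$.
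\item The set $S_\tau=\{A>\tau\}$ has finite area $V_\tau$. For a constant $c_0$ independent of $a$,
\[
 \lim_{\tau\to-\infty}\Big[\frac12\int_{S_\tau}|\nabla A|^2\,dx+I\tau+\frac{I^2}{8\pi}\log V_\tau\Big]
 =\frac12\norm{\nabla a}^2+\int j^0a\,dx+c_0 .
\]
\end{enumerate}
\end{lemma}

For every $c$ we have $cf\le\Gamma_s(f,e,P)+G_s(e-c,P)$. Take for $c$ a small multiple of $h_s+\log\langle x\rangle+|a|$, and use \eqref{eq:decay} and part (i). This gives
\begin{equation}\label{eq:moments}
 \iint(h_s+\log\langle x\rangle+|a|)f_s\le C(1+\cD(U)),
\end{equation}
where $C$ depends on $a$ as in (i). On a set $S$ of area $V$, take instead a small multiple of $\log(1/V)$ and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:small}
 \log(1/V)\int_S\int f_s\,dp\,dx\to0\qquad\text{as }V\to0 .
\end{equation}

Suppose that $\diver E=\rho$ or that $\phi^0=0$. Then $\int E\cdot E^0=\int\rho\phi^0$, and up to an additive constant
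\begin{equation}\label{eq:H2}
 \cH(U)=\tfrac12\norm E^2+\tfrac12\norm{B-B^0}^2+\int j^0a\,dx
   +\sum_s\iint\big[\cC_s(f_s,P_s)+h_sf_s\big].
\end{equation}
By Lemma~\ref{lem:flux}(ii), $\cH$ is then invariant under translations of $U$.

For a classical solution choose $A$ with $\partial_tA=-E_z$. Both $f_s$ and $P_s$ are constant on characteristics, so $\iint\cC_s$ is conserved. The kinetic energy, the two field norms and $\int j^0a$ change at the rates $\int j\cdot E$, $-\int(j-j^0e_z)\cdot E$ and $-\int j^0E_z$. These sum to zero.

Accordingly we call a solution of \eqref{eq:VM} on $[0,T)$ \emph{regular} if it has three properties. Its states are continuous in time for the distance
\[
 |U-U'|=\sum_s\norm{f_s-f_s'}_{L^1}+\norm{E-E'}+\norm{B-B'} .
\]
The pair $(f_s,P_s)$ is transported by a volume-preserving flow. Finally, $\cH(U(t))\le\cH(U(0))$. Classical solutions with enough decay are regular. Global classical solvability of the $z$-independent relativistic system is due to Glassey and Schaeffer \cite{GS}, and to Luk and Strain \cite{LukStrain} for unbounded momenta. Our estimate is independent of $T$ and does not use these results.

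\subsection{Which states have the least energy?}

\begin{theorem}[Global minimum]\label{thm:minimum}
Under Assumption~\ref{ass:pinch}, let $U$ be a state with $\iint f_s=N_s$ for all $s$. If $\phi^0\neq0$, suppose also that $\diver E=\rho$. Then $\cH(U)\ge0=\cH(U^0)$. If $\cH(U)=0$, then after a translation there is $\Lambda>0$ such that
\[
 f_s=\Lambda F_s(\sqrt\Lambda x,p),\quad E=\sqrt\Lambda E^0(\sqrt\Lambda x),\quad
 A=A^0(\sqrt\Lambda x)+\mathrm{const},\quad B_z=b .
\]
\end{theorem}
\begin{proof}
If $\phi^0=0$, choose $c_s$ so that $\tilde f_s=\mu_s(h_s-c_s,P_s)$ has integral $N_s$. Replacing $f_s$ by $\tilde f_s$ lowers $\cH$ by $\iint\Gamma_s(f_s,h_s-c_s,P_s)$, which is positive unless $f_s=\tilde f_s$. In this case we may therefore assume $f_s=\tilde f_s$. Then $\iint A^2f_s<\infty$ by \eqref{eq:decay}.

\emph{The area coordinate.} Put
\[
 \sV(x)=|\{A>A(x)\}|+|\{x':A(x')=A(x),\ |x'|<|x|\}| .
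\]
This map carries area to Lebesgue measure on $(0,\infty)$. We have $A=A^*\circ\sV$, where the decreasing rearrangement $A^*(V)$ is locally absolutely continuous. Define $M_s$, $n_s$, $\ell_s$ and $\hat I$ by
\begin{gather*}
 M_s(V)=\iint_{\sV<V}f_s,\qquad n_s=M_s',\qquad
 \hat I=-4\pi V\,\frac{dA^*}{dV}\ge0,\\
 \int_0^V\ell_s\,dV'=\iint_{\sV<V}\big[\cC_s(f_s,P_s)+h_sf_s\big].
\end{gather*}
Let $J(V)$, $Q(V)$ and $\Delta(V)$ be the quantities in Lemma~\ref{lem:balance} for the numbers $M_s(V)$. Consider
\[
 \mathcal E_\tau(U)=\frac12\int_{S_\tau}\big(|E|^2+|\nabla A|^2+(B_z-b)^2\big)
 +\sum_s\int_0^{V_\tau}\ell_s\,dV+I\tau+\frac{I^2}{8\pi}\log V_\tau .
\]
By \eqref{eq:H2} and Lemma~\ref{lem:flux}, $\mathcal E_\tau(U)-\mathcal E_\tau(U^0)\to\cH(U)$ as $\tau\to-\infty$.

\emph{The fields.} Let $\hat Q$ be the point of $[-\hat I,\hat I]$ nearest to $Q$. Put
\[
 \phi(x)=\int_{\sV(x)}^{V_\tau}\hat Q\,\frac{dV}{4\pi V}\quad\text{on }S_\tau,\qquad\phi=0\quad\text{elsewhere}.
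\]
Since $|\hat Q|\le\hat I$, we have $\phi=g(A)$ with $g'=\hat Q/\hat I$ and $|g'|\le1$ above the level $\tau$. If $\phi^0=0$, then $\phi=0$. In either case
\[
 \frac12\int_{S_\tau}|E|^2=\frac12\int_{S_\tau}|E+\nabla\phi|^2+\int\rho\phi-\frac12\int|\nabla\phi|^2,
 \qquad\int\rho\phi=\int_0^{V_\tau}Q\hat Q\,\frac{dV}{4\pi V}.
\]
The integrals converge by \eqref{eq:moments}. Let $d(t)$ be $\int_{A=t}|\nabla A|$ minus the same quantity for the radial function $A^*(\pi|x|^2)$. The P\'olya--Szeg\H o inequality for truncations of $A$ gives $d\ge0$. By the coarea formula,
\begin{multline}\label{eq:fields}
 \frac12\int_{S_\tau}(|E|^2+|\nabla A|^2)
 =\int_0^{V_\tau}\Big(\frac{\hat I^2-\hat Q^2}2+Q\hat Q\Big)\frac{dV}{4\pi V}\\
 +\frac12\int_{S_\tau}|E+\nabla\phi|^2+\frac12\int_\tau^\infty(1-g'^2)\,d(t)\,dt .
\end{multline}

\emph{The particles.} Fix a species and suppress its index, except on $V_s$. From $\Gamma(f,h-c,P)\ge0$ we get $\ell\ge cn-\Psi(c,A^*)$ for almost every $V$ and all $c$. Where $0<M<N$, evaluate the equilibrium quantities at the radius $r_s(M(V))$. The concave function $\log\Psi$ lies below its tangent plane, so
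\begin{equation}\label{eq:tangent}
 \Psi(c,A^*)\le\pr\exp\frac{c+q\phi^0+J_s'(A^*-A^0)}T .
\end{equation}
Insert this bound and maximize over $c$. We obtain
\begin{equation}\label{eq:local}
 \ell\ge n\big[-q\phi^0-J_s'(A^*-A^0)+T\log(n/n^0)-T\big].
\end{equation}
Put $\sigma=nV/(n^0V_s)$ and $Z(M)=\int_0^M(-q\phi^0+J_s'A^0+T\log V_s)\,dM$. Differentiation shows that the right side of \eqref{eq:local} equals
\begin{equation}\label{eq:calibration}
 \frac{\lambda(M)-J_s(M)\hat I}{4\pi V}
 +\frac d{dV}\big[Z(M)-J_s(M)A^*-\Theta(M)\log V\big]
 +nT\Big(\log\sigma-1+\frac1\sigma\Big).
\end{equation}
The last term is nonnegative and vanishes only at $\sigma=1$. When $n=0$ it is read as $\pr V_s/V>0$. Where $M=0$ or $M=N$, we have $n=0$ almost everywhere and $\ell\ge0$, and the first two terms of \eqref{eq:calibration} cancel.

\emph{The sum.} Integrate \eqref{eq:calibration} over $(0,V_\tau)$. There is no boundary term at zero. Indeed $J_s(M)$ and $\Theta(M)$ are $O(M)$, while $A^*=O(\log(1/V))$ by Lemma~\ref{lem:flux}(i), and \eqref{eq:small} applies. Adding \eqref{eq:fields} gives
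\begin{equation}\label{eq:sum}
 \mathcal E_\tau(U)\ge\int_0^{V_\tau}\frac{\mathcal W\,dV}{4\pi V}+\sum_sZ_s(M_s)+(I-J)\tau
 +\Big(\frac{I^2}{8\pi}-\sum_s\Theta_s(M_s)\Big)\log V_\tau .
\end{equation}
The last three terms are evaluated at $V_\tau$, and
\[
 \mathcal W=\tfrac12(\hat I^2-\hat Q^2)+Q\hat Q-J\hat I+\sum_s\lambda_s(M_s).
\]
If $\hat I\ge|Q|$, then $\mathcal W=\frac12(\hat I-J)^2+\Delta\ge0$. For $0\le\hat I\le|Q|$ the function $\mathcal W$ is affine in $\hat I$ and equals $\sum_s\lambda_s\ge0$ at $\hat I=0$. Thus $\mathcal W\ge0$ everywhere.

By Bennett's relation, the last term of \eqref{eq:sum} is nonnegative once $V_\tau\ge1$. Also $(I-J)\tau\to0$. If $\phi^0\ne0$, this follows from $|J_s'|\le|q_s|$ and $|\tau|(N_s-M_s)\le\iint_{A\le\tau}|A|f_s$. If $\phi^0=0$, it follows from $J_s'\in L^2(0,N_s)$ and $\tau^2(N_s-M_s)\le\iint_{A\le\tau}A^2f_s$. Hence $\lim\mathcal E_\tau(U)\ge\sum_sZ_s(N_s)$. For $U^0$ each inequality is an equality, $\mathcal W=0$, and the last two terms of \eqref{eq:sum} tend to zero. Therefore $\cH(U)\ge0$.

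\emph{Equality.} If $\cH(U)=0$, then $\mathcal W$ and all the discarded integrands vanish. From $\sigma=1$ we get $V_s(M_s(V))=\Lambda_sV$ on the interval where $0<M_s<N_s$. This interval must begin at $V=0$. So $\lambda_s(M_s)>0$ for $V>0$, and $\mathcal W=0$ gives $\hat I=J\ge|Q|$ and $\Delta=0$. By Lemma~\ref{lem:balance} the $\Lambda_s$ have a common value $\Lambda$. Thus $\hat I$ and $\hat Q$ are the equilibrium current and charge in the disk of area $\Lambda V$. In particular $A^*$ has no critical points and $|g'|<1$, so $d=0$.

We now use the theorem of Brothers and Ziemer \cite{BZ,FV}. A nonnegative $H^1$ function, supported on a set of finite area, is a translate of its radial rearrangement if both have the same Dirichlet integral and the rearrangement has nonzero gradient almost everywhere on its support. Applied to each $(A-\tau)_+$, this shows that $A$ is radial about some point. With $E=-\nabla\phi$ and $B_z=b$, the fields have the stated form.

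Equality in \eqref{eq:local} gives $f_s=\mu_s(h_s-c,P_s)$ for the maximizing $c=c(\sV)$, and it gives equality in \eqref{eq:tangent}. So $\log\Psi_s$ is affine on the segment from $(-q_s\phi^0,A^0)$ to $(c,A^*)$, and its gradient is the same at both ends. By Dubuc's theorem on equality in the Pr\'ekopa--Leindler inequality \cite{Dubuc}, the integrands \eqref{eq:integrand} at the two ends agree up to a translation in $(y,p)$ and a constant factor. Both supports begin at $y=0$, so the translation is in $p$ alone. Setting $y=0$ and comparing densities, we find $f_s(x,p)=\Lambda F_s(\sqrt\Lambda x,p-p_0(x))$. The two distributions have the same mean velocity, because the gradients of $\log\Psi_s$ agree. Since $\nabla h_s$ is strictly monotone, $p_0=0$.
\end{proof}

\subsection{Nonlinear stability}
For the Bennett pinch every dilation in Theorem~\ref{thm:minimum} is a minimizer. The flow cannot reach these states, because it preserves the distribution of the values of $f_s$.

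\begin{theorem}[Orbital stability]\label{thm:nonlinear}
Under Assumption~\ref{ass:pinch}, for every $\eps>0$ there is $\delta>0$ with the following property. Let $U$ be a regular solution on $[0,T)$, $T\le\infty$, with $a(0)$ normalized to have mean zero on the unit disk. If $|U(0)-U^0|+\cD(U(0))<\delta$, then
\[
 \inf_{y\in\R^2}|U(t)-U^0(\,\cdot-y)|<\eps\qquad\text{for all }0\le t<T .
\]
\end{theorem}
\begin{proof}
Suppose not, with $\eps<N_1/16$. Take a sequence of solutions with $\delta\to0$, and stop each when the infimum first equals $\eps$. After translation we obtain states $U_n$ with $|U_n-U^0|\le2\eps$, at distance at least $\eps$ from every translate of $U^0$. By Lemma~\ref{lem:flux}(i) and Vitali's theorem, $\mathcal R$ is continuous under weak convergence of $\nabla a$ and of the mean of $a$. Hence the initial values of $\cH$ tend to zero, and $\limsup\cH(U_n)\le0$.

We first bound the mean of $a_n$. Consider species $1$. The distribution of $P$ is conserved, so $\iint_{|P_n|\le R}f_n\ge7N_1/8$ for a fixed large $R$ and all large $n$. We may also assume that $F$ has mass at least $7N_1/8$ in $\{|x|+|p|\le R\}$. The part of this set where $|P_n|\le R$ then has $F$-mass at least $5N_1/8$. As $F$ is bounded, $|a_n|\le C$ on a subset of $\{|x|\le R\}$ whose area is bounded below. Poincar\'e's inequality bounds the mean.

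Now $\cD(U_n)$ is bounded by \eqref{eq:H}, and the $f_{s,n}$ are tight by \eqref{eq:moments}. They are uniformly integrable because they are equimeasurable with data converging to $F_s$ in $L^1$. Along a subsequence, $f_{s,n}$ converges weakly in $L^1$, the fields converge weakly in $L^2$, and $a_n$ converges almost everywhere. The limit $U$ has particle numbers $N_s$ and obeys Gauss's law, and $\mathcal R(a_n)\to\mathcal R(a)$.

Let $\nu_s$ be a Young measure generated by $f_{s,n}$, and write $e_s=h_s+q_s\phi^0$. Lower semicontinuity for nonnegative integrands \cite{Balder} and Jensen's inequality give
\[
 \liminf\cD(U_n)\ge\sum_s\iiint\Gamma_s(\lambda,e_s,P_s)\,d\nu_s(\lambda)\,dx\,dp\ge\cD(U).
\]
So $\cH(U)\le0$, and Theorem~\ref{thm:minimum} gives $\cH(U)=0$. No term in \eqref{eq:H} can have decreased in the limit. The fields therefore converge strongly. By strict convexity each $\nu_s$ is a Dirac mass, so $f_{s,n}\to f_s$ in $L^1$. It follows that $f_s$ is equimeasurable with $F_s$, and thus $\Lambda=1$. Hence $U_n$ converges to a translate of $U^0$, which is a contradiction.
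\end{proof}

\section{The \texorpdfstring{$z$}{z}-pinch}\label{sec:z}

We check Assumption~\ref{ass:pinch} for three families. Then we pass from the nonlinear inequality to the linearized energy.

\subsection{Maxwellian columns}
The Bennett pinch has $\phi^0=0$ and $\mu_s=c_se^{-(e-u_sP)/T_s}$, where $\kappa=q_su_s/T_s>0$ is common to the species and the $c_s$ make $\rho^0=0$. It exists in both models, with $|u_s|<1$ in the relativistic one. The pressures are multiples of $e^{\kappa A^0}$, and hence of $(1+cr^2)^{-2}$. Thus $\kappa I=8\pi$, and (a)--(d) hold.

The variable-drift pinch of \cite[Theorem~1.2]{HZ1} is nonrelativistic. It has $\phi^0=0$ and
\[
 \mu_s=c_s\exp\big(-e/T_s-P^2/2m_sT_s\big).
\]
This profile is log-concave and satisfies the bound in (b) for every $\bar u_s$. Its pressures are multiples of $\exp(-\kappa(A^0)^2)$ with $\kappa>0$. On a nonconstant solution, $|A^0|$ is strictly increasing and grows at least logarithmically \cite[\S3]{HZ2}. So (c) holds and $I$ is finite and nonzero. We arrange $I>0$ by reflecting $z$.

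\begin{corollary}[Bennett and variable-drift pinches]\label{cor:examples}
Every Bennett pinch and every variable-drift pinch is nonlinearly stable in the sense of Theorem~\ref{thm:nonlinear}, in any uniform axial field.
\end{corollary}

\subsection{Columns of finite radius}\label{sub:finite}
Call $\eta$ a \emph{cutoff profile} if it is continuous, log-concave and unbounded, vanishes on a right half-line, and is strictly decreasing elsewhere. Examples are $(-\sigma)_+^N$ and the smooth function equal to $e^{1/\sigma-\sigma}$ for $\sigma<0$ and to zero for $\sigma\ge0$. Consider a relativistic pinch with $N_s>0$ and
\begin{equation}\label{eq:rigid}
 \phi^0=0,\qquad\mu_s=\eta_s(e-u_sP),\qquad q_su_s>0,\quad|u_s|<1,
\end{equation}
where the $\eta_s$ are cutoff profiles. Here $j_s^0=q_su_sn_s^0\ge0$, so $A^0$ decreases strictly to $-\infty$. Each $F_s$ has compact support, and (c) holds. So does (b), since $\eta_s(\sigma)\le C_\beta e^{-\beta\sigma}$ for all large $\beta$.

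Such pinches exist for any two species with $q_+>0>q_-$. Fix a cutoff profile $\eta$ whose zero set is $[0,\infty)$, and fix $\alpha,\delta>0$. Define $u_s$ by $\gamma_su_s=\alpha m_s/q_s$, where $\gamma_s=(1-u_s^2)^{-1/2}$, and put
\[
 \eta_s(\sigma)=c_s\,\eta\big((\gamma_s\sigma/m_s-1)/\delta\big),\qquad\psi=\alpha A^0/\delta .
\]
A Lorentz transformation to the drift frame shows that $n_s^0$ is a constant multiple of
\[
 \mathcal N_\delta(\psi)=\int\eta\Big(\frac{(1+\delta|p|^2)^{1/2}-1}\delta-\psi\Big)\,dp .
\]
Choose $c_s$ so that $|q_s|n_s^0=c\,\delta\,\mathcal N_\delta(\psi)$. The plasma is then pointwise neutral, and Amp\`ere's law reads $-\Delta\psi=c\alpha(u_+-u_-)\mathcal N_\delta(\psi)$. Take the radial solution with $\psi(0)=1$. Its zero is the radius of the column and is proportional to $c^{-1/2}$. As $\delta\to0$, $\mathcal N_\delta$ converges locally uniformly, so $c$ stays bounded when the radius is prescribed. Therefore, at any fixed radius,
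\begin{equation}\label{eq:cold}
 \max n_s^0=O(\delta),\qquad v_z=u_s+O(\sqrt\delta)\quad\text{on the support of }F_s .
\end{equation}

\subsection{The second variation}
Write $w_s=-\partial_e\mu_s$, evaluated on the equilibrium, and $K_z=\sum_s\partial_\alpha^2\Psi_s(0,A^0)$.

\begin{proposition}[Linearized energy]\label{prop:second}
For the Maxwellian columns, and for \eqref{eq:rigid} with smooth profiles, every $a\in H^1(\R^2)$ satisfies
\begin{equation}\label{eq:second}
 \int(|\nabla a|^2-K_z|a|^2)\,dx+\sum_s\frac{\big|\iint q_sw_sv_za\big|^2}{\iint w_s}\ge0 .
\end{equation}
\end{proposition}
\begin{proof}
We may take $a$ real, smooth and compactly supported. Apply Theorem~\ref{thm:minimum} with $A=A^0+ta$, $E=0$, $B_z=b$ and $f_s=\mu_s(h_s-c_s,P_s)$, where $c_s(t)$ fixes the particle number. This gives
\[
 \frac{t^2}2\norm{\nabla a}^2+t\int j^0a+\sum_s\Big(c_sN_s-\int\big[\Psi_s(c_s,A^0+ta)-\pr_s\big]\Big)\ge0 .
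\]
We have $\partial_c^2\Psi_s=\int w_s\,dp$ and $\partial_c\partial_\alpha\Psi_s=q_s\int w_sv_z\,dp$. So $c_s'(0)=-\iint q_sw_sv_za\big/\iint w_s$. The terms of first order cancel, and the coefficient of $t^2/2$ is \eqref{eq:second}.
\end{proof}

\begin{corollary}[Radial stability with variable drift]\label{cor:variable}
For every variable-drift pinch, the accessible energy $M_{z,\mathrm{acc}}$ of \cite{HZ2} is nonnegative. With $b=0$, the whole $z$-independent spectrum of the operator defined there is imaginary.
\end{corollary}
\begin{proof}
The form of $M_{z,\mathrm{acc}}$ is the first integral in \eqref{eq:second} plus a squared projection. That projection takes $(q_sw_sv_za)_s\in\bigoplus_sL^2(w_s^{-1})$ onto a space containing the even invariants of the particle flow. The vectors with $w_s$ in one slot and zero in the others are mutually orthogonal invariants of this kind. They contribute the sum in \eqref{eq:second}. By \cite[Theorem~3.1]{HZ2}, the spectrum is imaginary exactly when $M_{z,\mathrm{acc}}\ge0$.
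\end{proof}

\section{The screw-pinch in a strong axial field}\label{sec:screw}

The axial field $b$ twists the field lines into helices and leaves $F_s$ and $A^0$ unchanged. We now allow the perturbation to depend on all three coordinates, with $x\in\R^2\times\T$ and $\T=\R/\zeta\mathbb Z$. Put $k_0=2\pi/\zeta$.

\subsection{The linearized equations}

\begin{assumption}[Two beams]\label{ass:beams}
The pinch has the form \eqref{eq:rigid}, with smooth profiles and two species of charges $q_+>0>q_-$. For some $v_0>0$ we have $\pm v_z\ge v_0$ on the support of $F_\pm$, and
\begin{equation}\label{eq:twostream}
 \frac{q_s^2}{m_s}\max n_s^0<\frac{v_0^3\,k_0^2}{2(u_+-u_-)},\qquad s=\pm .
\end{equation}
\end{assumption}

By \eqref{eq:cold}, this holds for small $\delta$, whatever the masses, charges, radius and period. For two equal, cold, uniform and slow beams, the right side of \eqref{eq:twostream} is half the classical two-stream threshold at wavenumber $k_0$.

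From now on $(f,E,B)$ is the perturbation. With $w_s=-\eta_s'$ and $D_s=v\cdot\nabla_x+q_s(v\times B^0)\cdot\nabla_p$, it satisfies
\begin{equation}\label{eq:linear}
 (\partial_t+D_s)f_s=q_sw_s\big[v\cdot E-u_s(E+v\times B)_z\big],\qquad
 E_t=\curl B-j,\quad B_t=-\curl E .
\end{equation}
We take $E,B\in L^2$ and $f_s\in L^2(w_s^{-1}dx\,dp)$ on $\{w_s>0\}$, and $\norm{f_s}$ denotes this weighted norm. The generator $\mathcal A$ is a bounded perturbation of the skew-adjoint operator formed by transport and the vacuum Maxwell equations.

\begin{theorem}[Stability without symmetry]\label{thm:3D}
Under Assumption~\ref{ass:beams} there is $b_0$ such that $\sigma(\mathcal A)\subset i\R$ whenever $|b|\ge b_0$.
\end{theorem}

The proof occupies the rest of this section. We say that a function lies in the \emph{sector} $(k,l)$ if axial translation by $c$ and rotation by $\theta$ multiply it by $e^{i(kc+l\theta)}$. Here $k\in k_0\mathbb Z$ and $l\in\mathbb Z$, and rotations also act on momenta and vector components. Appendix~\ref{app} shows that it suffices to exclude \emph{growing modes}. These are nonzero solutions $e^{-i\omega t}(f,E,B)$ in one sector with $\gamma=\Im\omega>0$. They obey both divergence constraints, so $E,B\in H^1$. All constants below are independent of $b$, $k$, $l$ and $\omega$.

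For a growing mode put $\mathcal P_s=\ip{j_s}E$ and $\Pi_s=\int(\rho_s\bar E+j_s\times\bar B)_z\,dx$. Pair the particle equation with $f_s$, and use the balance laws for field energy and field momentum. This gives
\begin{equation}\label{eq:identities}
\begin{gathered}
 \gamma\norm{f_s}^2=\Re(\mathcal P_s-u_s\Pi_s),\qquad
 \sum_s\Re\mathcal P_s=-\gamma(\norm E^2+\norm B^2),\\
 \sum_s\Re\Pi_s=-2\gamma\Re\int(E\times\bar B)_z\,dx .
\end{gathered}
\end{equation}
Let $E=-\nabla\phi+i\omega\bA$ and $B=\curl\bA$, with potentials in the same sector. The continuity equation $\diver j_s=i\omega\rho_s$ yields
\begin{equation}\label{eq:Pi}
 \Pi_s=ik\big(\ip{\rho_s}\phi-\ip{j_s}\bA\big)-2\gamma\ip{\rho_s}{A_z}.
\end{equation}

\begin{lemma}[Zero axial wavenumber]\label{lem:zero}
For any $b$, there is no growing mode with $k=0$.
\end{lemma}
\begin{proof}
Take $\phi=0$ and $\bA=E/i\omega$, and put $a=A_z$. Then $|\nabla a|=|B_\perp|$. By \eqref{eq:identities} and \eqref{eq:Pi},
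\[
 \sum_s\norm{f_s}^2+\norm E^2+\norm B^2=2\sum_su_s\Re\ip{\rho_s}a .
\]
Let $a_s$ be the mean of $a$ with weight $w_s$. Since $\int\rho_s=0$, the right side is at most
\[
 \sum_s\norm{f_s}^2+\sum_sq_s^2u_s^2\iint w_s|a-a_s|^2 .
\]
Here $\Psi_s$ depends only on $c+q_su_s\alpha$, so \eqref{eq:second} says that the last sum is at most $\norm{\nabla a}^2$. Thus $E=0$, and the mode vanishes.
\end{proof}

For $k\ne0$ we use the Coulomb gauge $\diver\bA=0$. For any pair $\Phi=(\phi,\bA)$ write
\[
 \psi=\phi-v\cdot\bA,\qquad\norm\Phi_1^2=\norm{\nabla\phi}^2+\norm{\nabla\bA}^2,
\]
where the gradients include $\partial_z$. For the potentials of a mode, $\norm\Phi_1^2\le\norm E^2+\norm B^2$. Fix a solid cylinder $\mathcal Z$ with the plasma in its interior. The Cartesian components of $\Phi$ have angular orders $l$ and $l\pm1$, and $|k|\ge k_0$. Hence
\begin{equation}\label{eq:gain}
 \norm\Phi_{L^2(\mathcal Z)}\le\frac{C\norm\Phi_1}{|k|+|l|}.
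\end{equation}
The bracket in \eqref{eq:linear} equals $(\partial_t+u_s\partial_z)\psi-(\partial_t+D_s)(\phi-u_sA_z)$. The operator $\hat\nu_s=-iD_s$ is self-adjoint for the pairing $\ip\cdot\cdot_w$ of $L^2(w_s\,dx\,dp)$, and
\begin{equation}\label{eq:f}
 f_s=-q_sw_s\big[\phi-u_sA_z-(\omega-ku_s)(\omega-\hat\nu_s)^{-1}\psi\big].
\end{equation}

\subsection{Exact guiding-center coordinates}
Fix a species and suppress its index. Put $\Omega=qb$ and $\eps=1/\Omega$, and identify transverse vectors with complex numbers. Write $A^0=\sA(y)$ with $y=|x_\perp|^2$. The function $\sA$ is smooth, and Amp\`ere's law gives $\sA'(y)=-\frac14\int_0^1j^0(ty)\,dt$. As a function of $y$, the current $j^0$ is nonincreasing and has negative derivative at zero. Therefore the field is sheared,
\begin{equation}\label{eq:shear}
 \sA''(y)>0\qquad(y\ge0).
\end{equation}

Let $\mathcal O$ be the set of $(X,W,\xi,Z)\in\mathbb C^2\times\R\times\T$ with $|X|,|W|\le R$ and with $\xi$ in a compact interval that does not contain zero. By Assumption~\ref{ass:beams} we can choose $\mathcal O$ to contain the support of $F$ in its interior, under the identification
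\begin{equation}\label{eq:ident}
 (x_\perp,p_\perp,p_z,z)=(X,-iW,\xi,Z).
\end{equation}
Enlarge $\mathcal Z$ to have radius greater than $R$. Put $Y=|X|^2$ and $e_0=(m^2+|W|^2+\xi^2)^{1/2}$.

\begin{lemma}[Orbit coordinates]\label{lem:orbits}
For small $|\eps|$ there is an embedding of $\mathcal O$ in phase space that commutes with rotations and axial translations. It is smooth jointly with $\eps$ and equals \eqref{eq:ident} at $\eps=0$. In these coordinates the characteristics are
\[
 \dot X=i\eps\alpha_2X,\qquad\dot W=i(\eps\alpha_2-\Omega\alpha_1)W,\qquad\dot\xi=0,\qquad\dot Z=\alpha_3 .
\]
The $\alpha_i$ and the Jacobian $\mathcal J$ are smooth functions of $(Y,|W|^2,\xi,\eps)$. At $\eps=0$,
\[
 (\alpha_1,\alpha_2,\alpha_3)=(1,\ -2q\sA'(Y)\xi,\ \xi)/e_0 .
\]
\end{lemma}
\begin{proof}
Use the time $\tau$ with $dt=h\,d\tau$, and write $x$ for $x_\perp$. With $\mathcal U(y)=\frac12(P-q\sA(y))^2$, the equations of motion are
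\begin{equation}\label{eq:motion}
 x''+i\Omega x'+2\mathcal U'(y)x=0,\qquad p_\perp=x',\qquad z'=p_z=P-q\sA(y).
\end{equation}
For $X_0,W_0\in\mathbb C$ put
\[
 x=X_0+\eps W_0,\qquad y_\pm=(|X_0|\pm|\eps W_0|)^2,\qquad d=|X_0|^2-\eps^2|W_0|^2 .
\]
Let $L(y)$ be the second divided difference of $y\,\mathcal U(y)$ at the nodes $y,y_-,y_+$. It is even in $y_+-y_-$. A smooth even function is a smooth function of the square of its argument \cite{Whitney}, so $L$ is smooth in $(y,X_0,W_0,P,\eps)$. Define smooth functions $g_1,g_2$ by
\[
 1+\eps^2g_1(y)=\big(1+8\eps^2L(y)\big)^{1/2},\qquad
 g_2(y)=\frac12\Big[g_1(y)-d\,\frac{g_1(y)-g_1(0)}y\Big].
\]
Evaluate them at $y=|x|^2$, and consider the system
\begin{equation}\label{eq:model}
 X_0'=i\eps g_2X_0,\qquad W_0'=i(\eps g_2-\Omega-\eps g_1)W_0 .
\end{equation}

This system conserves $y_\pm$ and $d$, and it gives $x'=i\eps g_2x-i(1+\eps^2g_1)W_0$. Using $2\eps\Re(\bar xW_0)=y-d$, we find
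\begin{align*}
 \Im(\bar xx')+\tfrac12\Omega y&=\tfrac12\Omega d\,(1+\eps^2g_1(0))=:\ell,\\
 (y')^2&=\Omega^2(y-y_-)(y_+-y)(1+8\eps^2L(y)).
\end{align*}
Consequently
\[
 y(|x'|^2+2\mathcal U)=\tfrac14\Omega^2(y-y_-)(y_+-y)+(\ell-\tfrac12\Omega y)^2
 +2\big[y\,\mathcal U-(y-y_-)(y-y_+)L\big].
\]
The last bracket is the linear interpolant of $y\,\mathcal U$. So the right side is affine in $y$. It vanishes at $y=0$ because $y_-y_+=d^2$. Thus $|x'|^2+2\mathcal U$ is constant, as is $\ell$. The left side $\varrho$ of the first equation in \eqref{eq:motion} therefore satisfies $\Re(\overline{x'}\varrho)=\Im(\bar x\varrho)=0$. It vanishes where $y'\ne0$, and by continuity everywhere. Hence \eqref{eq:model} parametrizes exact orbits. At $\eps=0$ we have $y=y_\pm=d=|X_0|^2$ and $g_2=2L(0)=2\mathcal U'(y)$.

It remains to make the angular velocities constant. Let $\partial_\chi$ generate $W_0\mapsto e^{-i\chi}W_0$. On rotation-invariant functions, the derivative along \eqref{eq:model} is $\Omega(1+\eps^2g_1)\partial_\chi$. For such a function $\sigma$, let $\bar\sigma$ be its mean in $\chi$ with weight $(1+\eps^2g_1)^{-1}$. Let $\tilde\sigma$ be the primitive in $\chi$, with mean zero, of $(\sigma-\bar\sigma)/(1+\eps^2g_1)$. Both are smooth, and $(\eps\tilde\sigma)'=\sigma-\bar\sigma$. Put
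\[
 X=e^{-i\eps^2\tilde g_2}X_0,\quad W=e^{i\eps^2(\tilde g_1-\tilde g_2)}W_0,\quad
 \xi=P-q\sA(|X|^2),\quad Z=z-\eps\tilde p_z .
\]
We obtain the stated flow with $(\alpha_1,\alpha_2,\alpha_3)=(1+\eps^2\bar g_1,\bar g_2,\bar p_z)/h$. The change of variables is $C^1$-close to \eqref{eq:ident}, so it is an embedding for small $|\eps|$. The flow, rotations and translations preserve both volume elements. Together they act transitively on the tori where $|X|,|W|,\xi$ are fixed, so $\mathcal J$ is constant on each torus. Smoothness in $Y$ and $|W|^2$ follows again from \cite{Whitney}.
\end{proof}

In the sector $(k,l)$, expand in the argument of $W$. The $n$th gyroharmonic has angular orders $-n$ in $W$ and $l+n$ in $X$. On it, $\hat\nu$ is multiplication by
\begin{equation}\label{eq:nu}
 \nu_n=n\Omega\alpha_1+\eps l\alpha_2+k\alpha_3
 =\frac{n\Omega+k_\parallel(Y)\,\xi}{e_0}+O\big(|\eps|(|n\Omega|+|\eps l|+|k|)\big).
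\end{equation}
Here $k_\parallel(Y)=k-2q\eps l\sA'(Y)$, and the error bound holds in $C^2$ with respect to $(Y,\xi)$. The resonant surfaces are the zeros of $k_\parallel$.

\subsection{The particle response}
The following elementary bound does not deteriorate as $\gamma\to0$.

\begin{lemma}[One resonant denominator]\label{lem:1D}
On an interval of length at most $C$, let the real function $\nu$ satisfy $|\nu'|\ge K/C$ and $|\nu'|+|\nu''|\le CK$. For $g_1,g_2\in H_0^1$ and $\Im\omega>0$,
\[
 \Big|\int\frac{g_1\bar g_2}{\omega-\nu}\Big|\le\frac{C'}K\prod_{i=1,2}\big(\norm{g_i}\,\norm{g_i'}\big)^{1/2},
\]
where $C'$ depends only on $C$.
\end{lemma}
\begin{proof}
Take $\sigma=\nu/K$ as the variable and absorb the Jacobian into $g_1$, using $\norm{g_1}\le C\norm{g_1'}$. Write $(\omega/K-\sigma)^{-1}=-i\int_0^\infty e^{it(\omega/K-\sigma)}dt$. The integral is then at most $C'K^{-1}\norm{\hat g_1}_{L^1}\norm{\hat g_2}_{L^1}$. Finally $\norm{\hat g}_{L^1}^2\le C'\norm g\,\norm{g'}$.
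\end{proof}

\begin{proposition}[Uniform response bound]\label{prop:response}
Fix $C_1>0$ and let $|b|$ be large. Suppose $k\neq0$, $\Im\omega>0$ and $|\omega|\le|k|+C_1$. For any $\Phi_1,\Phi_2$ in the sector $(k,l)$,
\[
 |k|\,\big|\ip{(\omega-\hat\nu)^{-1}\psi_1}{\psi_2}_w\big|\le\frac{C\norm{\Phi_1}_1\norm{\Phi_2}_1}{|k|+|l|}.
\]
\end{proposition}
\begin{proof}
In the coordinates of Lemma~\ref{lem:orbits} put $g_1=w\mathcal J\psi_1$ and $g_2=\chi\psi_2$. Here $\chi(Y,\xi)$ is a fixed cutoff, equal to one on the support of $w$ and vanishing near $|X|=R$ and near the ends of the $\xi$ interval. The pairing is
\[
 \sum_n\int_{\mathcal O}\frac{g_{1,n}\,\bar g_{2,n}}{\omega-\nu_n}.
\]
By \eqref{eq:gain} and the chain rule,
\begin{equation}\label{eq:gbounds}
 (|k|+|l|)\norm{g_i}+\norm{\partial_\xi g_i}+\norm{\nabla_Xg_i}\le C\norm{\Phi_i}_1 .
\end{equation}
The harmonics are orthogonal for each of these norms. So all the bounds below can be summed over $n$, and integrated in the remaining variables, by H\"older's inequality.

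Let $K=|k|+|\eps l|$. Then $|\omega|\le CK$. If $|n\Omega|\ge C_2K$ with $C_2$ large, \eqref{eq:nu} gives $|\omega-\nu_n|\ge K$. These harmonics contribute at most $\norm{g_1}\norm{g_2}/K$, which suffices. For the others, $\nu_n$ is $O(K)$ in $C^2$ and the error in \eqref{eq:nu} is $O(\eps K)$. We distinguish two cases, with a small constant $c_0$.

\emph{Away from resonant surfaces.} Suppose $|\eps l|\le c_0|k|$. Then $|k_\parallel|\ge(1-Cc_0)|k|$ and
\[
 e_0\,\partial_\xi\nu_n=k_\parallel-\nu_n\xi/e_0+O(\eps k).
\]
On $\mathcal O$ we have $|\xi|/e_0\le v_1<1$. If $n=0$, the right side is $k_\parallel(1-\xi^2/e_0^2)+O(\eps k)$. If $n\ne0$, then $|\Omega|\le C|k|$, and so $|\omega|\le(1+C|\eps|)|k|$. In both cases we can fix $c_0$ and $c>0$ so that
\[
 |\partial_\xi\nu_n|\ge c|k|\qquad\text{wherever }|\nu_n-\Re\omega|\le c|k| .
\]
Use a smooth partition of the $\xi$ interval into pieces of a small fixed length. On each piece, either $|\omega-\nu_n|\ge c|k|/2$ or Lemma~\ref{lem:1D} applies in $\xi$. The total is at most
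\[
 \frac C{|k|}\prod_i\big(\norm{g_i}(\norm{g_i}+\norm{\partial_\xi g_i})\big)^{1/2},
\]
and \eqref{eq:gbounds} gives the claim.

\emph{The sheared region.} Suppose $|\eps l|>c_0|k|$. Since $\xi$ is bounded away from zero, \eqref{eq:shear} gives
\[
 |\partial_Y\nu_n|=2|q\,\eps l\,\sA''(Y)\xi|/e_0+O(\eps K)\ge cK
\]
throughout $\mathcal O$. Apply Lemma~\ref{lem:1D} in $Y$, with a dyadic partition $\sum_\iota\chi_\iota(Y)^2=1$ towards the axis. On the support of $\chi_\iota$ the modulus $|X|$ is nearly constant, and $\partial_Y=(2|X|)^{-1}\partial_{|X|}$. Thus
\[
 \norm{\chi_\iota g}\,\norm{\partial_Y(\chi_\iota g)}\le C\norm{g/|X|}\big(\norm{\nabla_Xg}+\norm{g/|X|}\big),
\]
with the norms on the right taken over that support. We have $|n|\le C\eps^2|l|$, so $|l+n|\ge|l|/2$. The angular order in $X$ then gives $\norm{g_{i,n}/|X|}\le2\norm{\nabla_Xg_{i,n}}/|l|$. Summing, we obtain the bound $C\norm{\nabla_Xg_1}\norm{\nabla_Xg_2}/(K|l|)$. Since $K\ge|k|$ and $|l|\ge c(|k|+|l|)$, the claim follows.
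\end{proof}

\subsection{Which modes can grow?}

\begin{proposition}[Only finitely many sectors]\label{prop:bounded}
There is $C_3$ such that, for all large $|b|$, every growing mode with $k\ne0$ has $|\omega|+|k|+|l|\le C_3$.
\end{proposition}
\begin{proof}
Fix $u_*$ with $\max_s|u_s|<u_*<1$. Suppose first that $|\omega|\ge u_*|k|$. Use \eqref{eq:Pi} with $\phi=0$ and $\bA=E/i\omega$. It gives $\Pi_s=k\mathcal P_s/\bar\omega+2\gamma\ip{\rho_s}{E_z}/(i\bar\omega)$. Both pairings are at most $C\norm{f_s}\norm E_{L^2(\mathcal Z)}$. So \eqref{eq:identities} becomes
\[
 \gamma\norm{f_s}^2=\sigma_s\Re\mathcal P_s+O\Big(\frac\gamma{|\omega|}\norm{f_s}\norm E_{L^2(\mathcal Z)}\Big),
 \qquad\sigma_s=1-\frac{ku_s\Re\omega}{|\omega|^2}\in[c,2].
\]
Divide by $\gamma\sigma_s$, sum over $s$, and absorb $\norm{f_s}$. We obtain
\begin{equation}\label{eq:fast}
 \norm E^2+\norm B^2\le C|\omega|^{-2}\norm E_{L^2(\mathcal Z)}^2 .
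\end{equation}
In particular $|\omega|\le C_1$ for a fixed $C_1$. Thus every growing mode has $|\omega|\le|k|+C_1$.

Return to the Coulomb gauge. Maxwell's equations give $\norm{\nabla\phi}^2=\ip\rho\phi$ and $\norm{\nabla\bA}^2-\omega^2\norm\bA^2=\ip j\bA$. Insert \eqref{eq:f}, and use \eqref{eq:gain} and Proposition~\ref{prop:response}. We find
\begin{equation}\label{eq:elliptic}
 \norm{\nabla\phi}^2+\big|\norm{\nabla\bA}^2-\omega^2\norm\bA^2\big|\le\frac{C\norm\Phi_1^2}{|k|+|l|}.
\end{equation}
If $|\omega|\le u_*|k|$, the left side is at least $(1-u_*^2)\norm\Phi_1^2$. Otherwise $u_*k_0\le|\omega|\le C_1$. Then \eqref{eq:fast}, \eqref{eq:elliptic} and \eqref{eq:gain} give
\[
 \norm\Phi_1^2\le C\big(\norm{\nabla\phi}^2+\norm\bA_{L^2(\mathcal Z)}^2\big)\le\frac{C\norm\Phi_1^2}{|k|+|l|}.
\]
Since $\Phi\neq0$, both cases bound $|k|+|l|$.
\end{proof}

The remaining waves may resonate with one beam. In the frame of that beam they lose energy to it, so only the other beam can drive them.

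\begin{proof}[Proof of Theorem~\ref{thm:3D}]
Consider a growing mode. By Lemma~\ref{lem:zero} and complex conjugation we may assume $k>0$. By Proposition~\ref{prop:bounded}, $|\omega|+k+|l|\le C_3$. Suppose $\Re\omega\ge0$. The other case follows by exchanging the species. Combining the identities \eqref{eq:identities} gives
\[
 \sum_s\norm{f_s}^2+\norm E^2+\norm B^2-2u_+\Re\int(E\times\bar B)_z=(u_+-u_-)\,\gamma^{-1}\Re\Pi_- .
\]
Hence
\begin{equation}\label{eq:frame}
 \norm{E_z}^2+(1-u_+)(\norm{E_\perp}^2+\norm B^2)\le(u_+-u_-)\,\gamma^{-1}\Re\Pi_- .
\end{equation}

We compute the right side, suppressing the index $-$. Since $w(v-ue_z)=-\nabla_pF$, we have $\int w(v-ue_z)\,dp=0$. So $\iint w(\phi-uA_z)\bar\psi$ is real, and \eqref{eq:Pi} and \eqref{eq:f} give
\begin{equation}\label{eq:exact}
 \gamma^{-1}\Re\Pi=kq^2\Big\langle\frac{\hat\nu-ku}{|\omega-\hat\nu|^2}\psi,\psi\Big\rangle_w-2q\Re\iint f\bar A_z .
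\end{equation}

This species is not resonant. For $n\ne0$, \eqref{eq:nu} gives $|\nu_n|\ge c|\Omega|$. The functions of $\hat\nu$ in \eqref{eq:f} and \eqref{eq:exact} are therefore $O(\eps)$ on these harmonics. For $n=0$ we have $\nu_0=k\xi/e_0+O(\eps)\le-kv_0+O(\eps)$ on the support of $w$, and so $|\omega-\nu_0|\ge c$.

By Lemma~\ref{lem:orbits}, replacing the orbit coordinates by \eqref{eq:ident} changes $w\mathcal J$ by $O(\eps)$. It changes $\psi$, $\phi$ and $\bA$ by $O(\eps)\norm\Phi_1$ in $L^2(\mathcal O)$. After this replacement the zeroth harmonic of $\psi$ is $\psi_0=\phi-v_zA_z$. Thus, up to an error $O(\eps)\norm\Phi_1^2$, we may replace $\hat\nu$ by $kv_z$ and $\psi$ by $\psi_0$ in \eqref{eq:f} and \eqref{eq:exact}.

Put $\varsigma=iE_z/(\omega-kv_z)$. Since $iE_z=k\phi-\omega A_z$, we have $k\psi_0=(\omega-kv_z)(A_z+\varsigma)$, and \eqref{eq:f} reduces to $qw(v_z-u)\varsigma$. The right side of \eqref{eq:exact} reduces to
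\[
 q^2\iint w(v_z-u)\big(|A_z+\varsigma|^2-2\Re(\varsigma\bar A_z)\big)
 =q^2\iint|E_z|^2\,F\,\partial_{p_z}|\omega-kv_z|^{-2}.
\]
Here the term $|A_z|^2$ integrates to zero, and we have integrated by parts in $p_z$. On the support of $F$ we have $|\omega-kv_z|\ge kv_0$ and $0<\partial_{p_z}v_z\le1/m$. Therefore
\[
 \gamma^{-1}|\Re\Pi|\le\frac{2q^2\max n^0}{m\,k^2v_0^3}\norm{E_z}^2+\frac C{|b|}(\norm E^2+\norm B^2).
\]
By \eqref{eq:twostream}, the right side of \eqref{eq:frame} is at most $\theta\norm{E_z}^2+C|b|^{-1}(\norm E^2+\norm B^2)$ for a fixed $\theta<1$. For large $|b|$ this forces $E=B=0$. Then $f=0$, and there is no growing mode.
\end{proof}

\appendix
\section{Flux surfaces at infinity and the spectrum off the axis}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
Poincar\'e's inequality on adjacent dyadic annuli shows that the mean of $a$ on $\{2^i<r<2^{i+1}\}$ is $O(1+\sqrt i)$. By Trudinger's inequality \cite{Trudinger} and scaling, the average of $e^{\kappa|a-\text{mean}|}$ on each annulus, and on the unit disk, is bounded in terms of $\kappa$ and $\norm{\nabla a}$. Summation proves (i). It follows that $V_\tau<\infty$ and that $(A-\tau)_+$ lies in $W^{1,1}\cap H^1$.

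For (ii), use $|\nabla A|^2=|\nabla a|^2+2\nabla A\cdot\nabla A^0-|\nabla A^0|^2$ and
\[
 \int_{S_\tau}\nabla A\cdot\nabla A^0=\int j^0(A-\tau)_+=\int j^0A-I\tau+o(1).
\]
It remains to show that $\frac{I^2}{8\pi}\log V_\tau-\frac12\int_{S_\tau}|\nabla A^0|^2$ has a limit independent of $a$. The limit exists for centered disks, because $I^0(r)-I=O(r^{-\delta})$. So it suffices to find disks $D_\tau$ of radii $r_\tau\to\infty$ with
\begin{equation}\label{eq:round}
 \int_{S_\tau\triangle D_\tau}\big(\langle x\rangle^{-2}+r_\tau^{-2}\big)\,dx\to0 .
\end{equation}

Use the coordinates $t=\log r$ and $\theta$, and put $\kappa=I/2\pi$. Let $\bar A(t)$ be the circular mean of $A$. Then $\bar A'+\kappa\in L^2(0,\infty)$, and $\tilde a=A-\bar A$ lies in $H^1$ of the half-cylinder $t>0$. Choose $t_\tau=\log r_\tau\to\infty$ with $\bar A(t_\tau)=\tau$, and fix $\eps>0$. For very negative $\tau$, the Cauchy--Schwarz inequality gives
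\[
 |\bar A(t)-\tau+\kappa(t-t_\tau)|\le\tfrac\kappa2|t-t_\tau|\qquad\text{if }t\ge0,\ |t-t_\tau|\ge\eps .
\]
Indeed $\bar A'+\kappa$ has small norm on $(t_\tau/2,\infty)$, while $|t-t_\tau|$ is large for $t<t_\tau/2$. In this range of $t$, every point of $S_\tau\triangle D_\tau$ therefore has $|\tilde a|\ge\frac\kappa2|t-t_\tau|$.

Consider such points in the strip $i\le t-t_\tau\le i+1$. For fixed $i$ their measure tends to zero, since $\tilde a$ tends to zero in $L^2$ of the strip. By Trudinger's inequality their measure is also at most $Ce^{-3|i|}$. The measure in \eqref{eq:round} is bounded by $(1+e^{2(t-t_\tau)})\,dt\,d\theta$, so their total contribution tends to zero by dominated convergence. The band $|t-t_\tau|<\eps$ contributes $O(\eps)$ and the unit disk contributes $o(1)$. This proves \eqref{eq:round}.
\end{proof}

\paragraph{Reduction to growing modes.}
Let $\mathcal M$ be the vacuum Maxwell operator, let $\mathcal S(E,B)$ be the right side of the particle equation in \eqref{eq:linear}, and let $\mathcal If=(j,0)$. For $\Re\lambda>0$, eliminating $f$ shows that $\lambda-\mathcal A$ is boundedly invertible if
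\[
 1+(\lambda-\mathcal M)^{-1}\,\mathcal I\,(\lambda+D)^{-1}\mathcal S
\]
is invertible. A kernel vector of this operator gives an eigenvector of $\mathcal A$.

We claim that $\mathcal I(\lambda+D)^{-1}$ is compact. Let $f$ range over the image of the unit ball under $(\lambda+D)^{-1}$, and extend $g=f_s/\sqrt{w_s}$ by zero. These functions are bounded in $L^2$ and have a common compact support. Also $v\cdot\nabla_xg=g_0+\diver_pg_1$ with $g_0,g_1$ bounded in $L^2$. By the velocity averaging lemma of DiPerna and Lions \cite{DL}, the averages $\int g\chi(p)\,dp$ are then bounded in $H^{1/4}$ for each $\chi\in C_c^\infty$. The continuous weight $v\sqrt{w_s}$ is a uniform limit of finite sums of products $\chi_1(x)\chi_2(p)$. This proves the claim.

By the Fredholm alternative, the spectrum in $\Re\lambda>0$ consists of eigenvalues. Each eigenspace is invariant under the compact group of rotations and axial translations, so it contains a vector in one sector. Finally, the reversal $(t,p,B)\mapsto(-t,-p,-B)$ followed by a half-turn about a transverse axis preserves the equilibrium. Hence $\sigma(\mathcal A)=-\sigma(\mathcal A)$.

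\begin{thebibliography}{99}
\bibitem{Antonsen} T. M. Antonsen, Jr., \emph{Stability of bound eigenmode solutions for the collisionless universal instability}, Phys. Rev. Lett. \textbf{41} (1978), 33--36.
\bibitem{Balder} E. J. Balder, \emph{A general approach to lower semicontinuity and lower closure in optimal control theory}, SIAM J. Control Optim. \textbf{22} (1984), 570--598.
\bibitem{Bennett} W. H. Bennett, \emph{Magnetically self-focussing streams}, Phys. Rev. \textbf{45} (1934), 890--897.
\bibitem{BZ} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. \textbf{384} (1988), 153--179.
\bibitem{CC} V. Calvez and J. A. Carrillo, \emph{Refined asymptotics for the subcritical Keller--Segel system and related functional inequalities}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3515--3530.
\bibitem{DK} R. C. Davidson and N. A. Krall, \emph{Vlasov equilibria and stability of an electron gas}, Phys. Fluids \textbf{13} (1970), 1543--1555.
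\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Global weak solutions of Vlasov--Maxwell systems}, Comm. Pure Appl. Math. \textbf{42} (1989), 729--757.
\bibitem{Dubuc} S. Dubuc, \emph{Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales}, Ann. Inst. Fourier \textbf{27} (1977), 135--165.
\bibitem{FV} A. Ferone and R. Volpicelli, \emph{Minimal rearrangements of Sobolev functions: a new proof}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 333--339.
\bibitem{GS} R. Glassey and J. Schaeffer, \emph{The ``two and one-half dimensional'' relativistic Vlasov Maxwell system}, Comm. Math. Phys. \textbf{185} (1997), 257--284.
\bibitem{Guo97} Y. Guo, \emph{Stable magnetic equilibria in collisionless plasmas}, Comm. Pure Appl. Math. \textbf{50} (1997), 891--933.
\bibitem{Guo99} Y. Guo, \emph{Stable magnetic equilibria in a symmetric collisionless plasma}, Comm. Math. Phys. \textbf{200} (1999), 211--247.
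\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein, \emph{Nonlinear stability of fluid and plasma equilibria}, Phys. Rep. \textbf{123} (1985), 1--116.
\bibitem{HZ1} J. Holmer and K. Z. Zhang, \emph{Equilibria for the Vlasov--Maxwell system related to plasma confinement}, arXiv:2608.06780 (2026).
\bibitem{HZ2} J. Holmer and K. Z. Zhang, \emph{Split Hamiltonian structure for Vlasov--Maxwell equations and cylindrical pinch equilibria}, arXiv:2611.29164 (2026).
\bibitem{Kiessling} M. K.-H. Kiessling, \emph{Symmetry results for finite-temperature, relativistic Thomas--Fermi equations}, Comm. Math. Phys. \textbf{226} (2002), 607--626.
\bibitem{KL} M. K.-H. Kiessling and J. L. Lebowitz, \emph{Dissipative stationary plasmas: kinetic modeling, Bennett's pinch and generalizations}, Phys. Plasmas \textbf{1} (1994), 1841--1849.
\bibitem{Kruskal} M. Kruskal, \emph{Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic}, J. Math. Phys. \textbf{3} (1962), 806--828.
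\bibitem{KT} M. Kruskal and J. L. Tuck, \emph{The instability of a pinched fluid with a longitudinal magnetic field}, Proc. Roy. Soc. London A \textbf{245} (1958), 222--237.
\bibitem{LMR09} M. Lemou, F. M\'ehats and P. Rapha\"el, \emph{Stable ground states for the relativistic gravitational Vlasov--Poisson system}, arXiv:0902.0894 (2009).
\bibitem{LMR} M. Lemou, F. M\'ehats and P. Rapha\"el, \emph{Orbital stability of spherical galactic models}, Invent. Math. \textbf{187} (2012), 145--194.
\bibitem{LS07} Z. Lin and W. A. Strauss, \emph{Linear stability and instability of relativistic Vlasov--Maxwell systems}, Comm. Pure Appl. Math. \textbf{60} (2007), 724--787.
\bibitem{LSN} Z. Lin and W. A. Strauss, \emph{Nonlinear stability and instability of relativistic Vlasov--Maxwell systems}, Comm. Pure Appl. Math. \textbf{60} (2007), 789--837.
\bibitem{LS08} Z. Lin and W. A. Strauss, \emph{A sharp stability criterion for the Vlasov--Maxwell system}, Invent. Math. \textbf{173} (2008), 497--546.
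\bibitem{LukStrain} J. Luk and R. M. Strain, \emph{Strichartz estimates and moment bounds for the relativistic Vlasov--Maxwell system I. The $2$-D and $2\frac12$-D cases}, arXiv:1406.0168 (2014).
\bibitem{McCann} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.
\bibitem{NS} T. T. Nguyen and W. A. Strauss, \emph{Linear stability analysis of a hot plasma in a solid torus}, Arch. Ration. Mech. Anal. \textbf{211} (2014), 619--672.
\bibitem{Onofri} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. \textbf{86} (1982), 321--326.
\bibitem{Prekopa} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.
\bibitem{RM} D. W. Ross and S. M. Mahajan, \emph{Are drift-wave eigenmodes unstable?}, Phys. Rev. Lett. \textbf{40} (1978), 324--327.
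\bibitem{Shafranov} V. D. Shafranov, \emph{The stability of a cylindrical gaseous conductor in a magnetic field}, Soviet J. Atomic Energy \textbf{1} (1956), 709--713.
\bibitem{Sturrock} P. A. Sturrock, \emph{In what sense do slow waves carry negative energy?}, J. Appl. Phys. \textbf{31} (1960), 2052--2056.
\bibitem{Trudinger} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. \textbf{17} (1967), 473--483.
\bibitem{Whitney} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.
\bibitem{Zhang} K. Z. Zhang, \emph{Linear stability analysis of the relativistic Vlasov--Maxwell system in an axisymmetric domain}, SIAM J. Math. Anal. \textbf{51} (2019), 4683--4723.
\end{thebibliography}
\end{document}
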